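# Characterizations of Lempert domains via finitely many Carathéodory extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, the Lempert domains on which finitely many functions solve all Carathéodory extremal problems. They are the products of tubes over simplices and of two-dimensional domains attached to convex polygons. The same proof classifies the totally geodesic analytic subvarieties of the polydisc.

## Introduction

A set of holomorphic maps from a complex manifold into the unit disc $\mathbb D$ is *universal* if it contains a solution of every Carathéodory extremal problem. Agler, Lykova and Young [1] asked how far such a set determines a Lempert domain. They showed that a minimal universal set of one or two functions forces the domain to be $\mathbb D$ or $\mathbb D^2$. They also characterized the symmetrized bidisc $G$ by a linear fractional family indexed by the circle $\mathbb T$.

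The question treated here is: *which Lempert domains have a finite universal set?*

The answer involves two families. The first consists of the tubes over simplices,
$$T_n=\{(z_0,\dots,z_n)\in\mathbb C^{n+1}: z_0+\dots+z_n=1,\ \operatorname{Re}z_j>0\text{ for all }j\}.$$
For the second, let $K\subset\mathbb C$ be a compact convex set containing $0$ and at least one other point, and put
$$\Omega_K=\{(a,b)\in\mathbb C^2:|a-\bar\omega b|<|1-\omega b|\text{ for all }\omega\in K\}.$$
A segment gives $\mathbb D^2$, a triangle gives $T_2$ and a disc gives $G$. A *model domain* is a finite product whose factors are tubes $T_n$, $n\ge1$, or domains $\Omega_K$ with $K$ a polygon having at least four vertices.

**Theorem A.** *A Lempert manifold has a finite universal set if and only if it is biholomorphic to a model domain. The factors are unique up to order and isomorphism, and the minimal universal set is unique up to automorphisms of $\mathbb D$. A factor $T_n$ contributes $2^n-1$ functions to this set, and a factor $\Omega_K$ contributes one for each vertex of $K$.*

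Thus three functions characterize $\mathbb D^3$ and $T_2$, while four characterize $\mathbb D^4$, $\mathbb D\times T_2$ and the domain of a square. For each $N\ge5$ there is a continuum of domains.

An analytic subvariety of $\mathbb D^N$ is *totally geodesic* if any two of its points lie on a complex geodesic of $\mathbb D^N$ contained in it.

**Theorem B.** *An analytic subvariety of $\mathbb D^N$ of positive dimension is totally geodesic if and only if, after an automorphism of $\mathbb D^N$, it is the graph of a holomorphic map over a model domain embedded by its minimal universal set.*

Kosiński and Zwonek [10] showed that a finite universal set yields an embedding in a polydisc, and found a surface with a universal set of three functions. Kosiński and McCarthy treated algebraic subvarieties of $\mathbb D^3$ in [8].

The closest work is the preprint [9] of Kosiński and McCarthy. It introduces *Roman surfaces* and proves that they are Lempert. Up to isomorphism these are the $\Omega_K$ for polygons $K$, so those examples are due to [9]. The main theorem of [9] asserts in particular that every *algebraic* totally geodesic subvariety is a graph over a product of discs and Roman surfaces, and the authors ask about analytic subvarieties. That list is incomplete: $T_3$ is an algebraic totally geodesic subvariety of $\mathbb D^7$ and is not a product (Example 7.3). Theorem B completes the list and removes the hypothesis of algebraicity. No result of [9] is used below.

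Section 1 fixes terminology and Section 2 treats the two families. In Section 3 we study geodesics along which many coordinates are extremal, a higher-dimensional version of the balanced discs of Agler and McCarthy [2]. Sections 4 and 5 characterize $T_n$ and $\Omega_K$, Section 6 deals with products, and Section 7 with uniqueness.

## 1. The Carathéodory and Kobayashi problems

Manifolds are connected and have positive dimension. As in [1], a *datum* is a pair of points or a tangent vector; ours are always nondegenerate. A *Lempert manifold* is a taut complex manifold in which the Carathéodory and Kobayashi extremal problems have the same positive value for every datum. Its closed balls are compact. A *geodesic* is a holomorphic map from $\mathbb D$ that has a holomorphic left inverse.

In a Lempert manifold every datum lies on a geodesic $\varphi$, and $f$ solves the Carathéodory problem for that datum exactly when $f\circ\varphi\in\operatorname{Aut}\mathbb D$. Hence a set that is universal for tangent vectors is universal. A product of Lempert manifolds is Lempert, and the union of minimal universal sets of the factors is a minimal universal set for it.

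We pass freely between functions with values in $\mathbb D$ and in the upper half-plane $\mathbb H$. Two functions are *equivalent* if they differ by a conformal map of the targets.

**Lemma 1.1** (cf. [10]). *A finite universal set $\{f_1,\dots,f_N\}$ embeds a Lempert manifold as a totally geodesic subvariety of $\mathbb D^N$.*

*Proof.* The map $(f_1,\dots,f_N)$ preserves distances and lengths of vectors. So it is a proper injective immersion that takes geodesics to geodesics. ∎

Totally geodesic subvarieties carry the distance and norm of the polydisc.

**Lemma 1.2.** *A totally geodesic variety $V$ is irreducible. Each unit tangent vector at a regular point is $\varphi'(0)$ for a geodesic $\varphi$ of $\mathbb D^N$ lying in $V$.*

*Proof.* Any two points lie on an analytic disc in $V$, hence in one irreducible component. For the second statement, join the point to points approaching it in the given direction and apply Montel's theorem. ∎

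The next argument is of a kind that goes back to Vigué [11].

**Lemma 1.3.** *Let $V$ be a Lempert manifold or a totally geodesic variety, $M$ a Lempert manifold, and $\Psi:V\to M$ holomorphic. Suppose that $d\Psi$ is isometric at a regular point $p$. Then $\Psi$ is a proper finite map, of degree one onto its image. If $\dim M=\dim V$, it is biholomorphic.*

*Proof.* Geodesics through $p$ are sent to geodesics, so distances from $p$ are preserved. Hence $\Psi$ is proper and $\Psi^{-1}(\Psi(p))=\{p\}$. The fibres are finite because holomorphic functions separate the points of $V$. The degree is one because $\Psi$ is an immersion at $p$. Finally, a finite map of degree one onto a manifold is biholomorphic. ∎

## 2. Two families of Lempert domains

### 2.1. Tubes over simplices

For a nonempty proper subset $S$ of $\{0,\dots,n\}$ put
$$z_S=\sum_{j\in S}z_j,\qquad e_S=\exp(\pi i z_S):T_n\to\mathbb H.$$
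Complementary sets give equivalent functions, since $e_{S^c}=-1/e_S$.

**Theorem 2.1.** *$T_n$ is a Lempert domain, and the functions $e_S$, $\emptyset\ne S\subset\{1,\dots,n\}$, form a minimal universal set.*

*Proof.* $T_n$ is convex and contains no complex line, so it is a Lempert domain by Lempert's theorem [7]. We use the usual duality argument for geodesics in tubes (cf. [12]).

Let $\varphi$ be a geodesic. Its real part is the Poisson integral of a map $\rho$ from $\mathbb T$ to the closed simplex. The moments
$$(x,y)=\Big(\int\rho\,dm,\ \int\bar\tau\rho(\tau)\,dm(\tau)\Big)$$
of all such maps form a convex subset of the affine space $\{\sum x_j=1,\ \sum y_j=0\}$. For $\varphi$ we have $x=\operatorname{Re}\varphi(0)$ and $2y=\varphi'(0)$. By extremality, $(x,ty)$ is not in the convex set for any $t>1$.

A supporting hyperplane at $(x,y)$ therefore gives real affine functions $k_0,\dots,k_n$ on $\mathbb C$, not all equal, such that $\rho$ maximizes $\int\sum k_j\rho_j\,dm$. Thus $\rho_j=0$ almost everywhere on $\{k_j<\max_i k_i\}$.

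Group the indices into classes $S$ according to equality of the $k_j$, and colour each point of $\mathbb T$ by the class attaining the maximum. This divides $\mathbb T$ into finitely many arcs, adjacent ones having different colours. The function $\sum_{j\in S}\rho_j$ is the indicator of the colour $S$. Every colour occurs, since $x_j>0$. Any two colours are separated by a straight line, so they cannot occur in the cyclic pattern $S,S',S,S'$.

Some colour occupies just one arc. Indeed, if a colour is repeated, choose two arcs of equal colour with as few arcs between them as possible. A colour between them occurs only once there, and nowhere else. For such a colour $S$, the function $z_S\circ\varphi$ maps $\mathbb D$ conformally onto the strip $0<\operatorname{Re}\zeta<1$. This proves universality.

For minimality, map the strip into $T_n$ by $z_j=\zeta/|S|$ for $j\in S$ and $z_j=(1-\zeta)/|S^c|$ for $j\notin S$. Along this geodesic $z_{S'}$ is an automorphism of the strip only if $S'=S$ or $S'=S^c$. ∎

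### 2.2. The domains $\Omega_K$

For $\omega\in K$ put
$$\Phi_\omega(a,b)=\frac{a-\bar\omega b}{1-\omega b}.$$
The inequality defining $\Omega_K$ reads $|a|^2+2\operatorname{Re}\big(\omega(b-a\bar b)\big)<1$. So $(a,b)\mapsto(2b,a)$ identifies $\Omega_{\overline{\mathbb D}}$ with $G$. We shall use the theorem of Agler and Young that $G$ is a Lempert domain with universal set $\{\Phi_\omega:\omega\in\mathbb T\}$; see [3] and [1, Section 3].

There is a projective description. For a closed convex cone $\Gamma\subset\mathbb R^3$ let
$$\Omega(\Gamma)=\{[z]\in\mathbb P^2:\det(\operatorname{Im}z,\operatorname{Re}z,c)>0\text{ for all }c\in\Gamma\setminus\{0\}\}.$$
Write $\xi=z_1+iz_2$, $\eta=z_1-iz_2$ and $c=(\operatorname{Re}\omega,\operatorname{Im}\omega,1)$. Then
$$4\det(\operatorname{Im}z,\operatorname{Re}z,c)=|\xi-\omega z_3|^2-|\eta-\bar\omega z_3|^2.$$
Hence, in the coordinates $(a,b)=(\eta/\xi,z_3/\xi)$, we have $\Omega_K=\Omega(\Gamma_K)$, where $\Gamma_K$ is the cone over $K\times\{1\}$. The function $\Phi_\omega$ is the linear projection from the real point $[c]$.

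This description is equivariant under $SL_3(\mathbb R)$. Given a point of $\Omega(\Gamma)$, an element of $SL_3(\mathbb R)$ moves it to $[1:-i:0]$, which is the origin $(a,b)=0$. The cone then becomes the cone over a compact convex set, and a translation makes this set contain $0$. So any given point can be taken to be the origin, at the cost of a projective change of $K$.

**Theorem 2.2.** *$\Omega_K$ is a Lempert domain, and the $\Phi_\omega$ with $\omega$ an extreme point of $K$ form a universal set. This set is minimal if $K$ is a segment or a polygon.*

*Proof.* Consider the pair of points $0$ and $(a,b)$. If $b=0$, then $\zeta\mapsto(\zeta,0)$ is a geodesic through both, with every $\Phi_\omega$ as a left inverse.

If $b\neq0$, let $r=\max_K|\Phi_\omega(a,b)|<1$. The set
$$\Delta=\{\omega:|a-\bar\omega b|\le r|1-\omega b|\}$$
is a closed disc containing $K$, and $\partial\Delta$ contains an extreme point $\omega_0$ of $K$. We have $1-\omega b\ne0$ on $\Delta$, since otherwise $|a|=1$, whereas $|a|=|\Phi_0(a,b)|\le r$. Hence $(a,b)\in\Omega_\Delta\subset\Omega_K$.

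Now $\Omega_\Delta$ is a copy of $G$, and $|\Phi_\omega(a,b)|=r$ for all $\omega\in\partial\Delta$. So the two points lie on a geodesic $\varphi$ of $\Omega_\Delta$ with $\Phi_{\omega_0}\circ\varphi\in\operatorname{Aut}\mathbb D$. This is a geodesic of $\Omega_K$ too.

A tangent vector $(a,b)$ at $0$ is treated in the same way, with $r=\max_K|a-\bar\omega b|$ and $\Delta=\{\omega:|a-\bar\omega b|\le r\}$. The sets $\{\max_K|\Phi_\omega|\le r\}$, $r<1$, are compact, so $\Omega_K$ is taut. Minimality holds because each vertex of $K$ is the only farthest point of $K$ from some point of the plane. ∎

By Lemma 1.3, a holomorphic map $\Psi$ from a Lempert surface to $\Omega_K$ is biholomorphic whenever the functions $\Phi_\omega\circ\Psi$ form a universal set. For $K=\overline{\mathbb D}$ this is the characterization of $G$ in [1].

The same lemma shows that a segment gives $\mathbb D^2$. For a triangle we may take $\Gamma$ to be the positive octant. Then $\Omega(\Gamma)$ is the set where $-z_2/z_1$, $-z_3/z_2$ and $-z_1/z_3$ lie in $\mathbb H$. Their product is $-1$, so their logarithms identify it with $T_2$.

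## 3. Chambers and walls

Sections 3–6 are devoted to proving that the normalization of a totally geodesic variety $V$ is a model domain. Let $n=\dim V$ and let $F$ be the set of coordinate functions. At a regular point put
$$\ell_f=\frac{df}{1-|f|^2},\qquad\text{so that}\qquad \|v\|=\max_{f\in F}|\ell_f(v)|.$$
We call $f$ *active* at a unit vector $v$ if $|\ell_f(v)|=1$. It is then an automorphism along every geodesic tangent to $v$. Let $F_p$ consist of those $f$ that are the only active function at some vector at $p$.

A coordinate belonging to no $F_p$ may be discarded. Indeed, by Lemma 1.3 and Montel's theorem, the projection of $V$ is again a totally geodesic variety, with the same normalization. Repeating this, we may assume that $F=\bigcup F_p$.

Then $df\wedge dg\not\equiv0$ for distinct $f,g\in F$. Otherwise, take a geodesic $\varphi$ through a regular point with $f\circ\varphi=\mathrm{id}$. We get $g=(g\circ\varphi)\circ f$ near that point, hence on $V$, and so $|\ell_g|\le|\ell_f|$ everywhere, a contradiction. In particular $V=\mathbb D$ if $n=1$. Let $n\geq2$ from now on.

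### 3.1. Generic points

Given countably many $F_\sigma$ subsets of a manifold, Baire's theorem provides a dense set of points that are interior to each of those subsets that contains them. So there is a dense set of regular points $p$, called *generic*, with the following properties.

**(G1)** Let $v$ be a unit vector at $p$ and $O$ a neighbourhood of $v$ in the tangent bundle. At every point near $p$ there is a unit vector in $O$ at which all the functions active at $v$ are active.

**(G2)** The $\ell_f$ are pairwise linearly independent at $p$. Suppose $x_1,\dots,x_n\in F$ are local coordinates at $p$ and $g$ is another member of $F$, all normalized by automorphisms to vanish at $p$. Write $\ell_g=\sum a_j\ell_{x_j}$. Then $|a_j|\ne1$. If $a_j=0$, then $g$ does not depend on $x_j$ near $p$. If $a_ia_j\ne0$ and $i\ne j$, then $\partial_i\partial_jg(p)\ne0$.

For (G2) we must check that two identities cannot hold on an open set. If $|\partial_jg|(1-|x_j|^2)=1-|g|^2$, then applying $\partial_i\bar\partial_i\log$ gives $\partial_ig=0$ for all $i\ne j$, contrary to $dg\wedge dx_j\not\equiv0$. The normalized mixed derivative is a nonzero multiple of
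$$\partial_i\partial_jg+\frac{2\bar g}{1-|g|^2}\,\partial_ig\,\partial_jg.$$
This cannot vanish identically where $\partial_ig\,\partial_jg\neq0$, since $\bar g/(1-|g|^2)$ is not holomorphic.

Fix a generic $p$. A *basis* is a set of $n$ functions with independent differentials which is exactly the set of functions active at some unit vector. We shall use repeatedly that a linear form of constant modulus on $\mathbb T^k$ has at most one term.

**Lemma 3.1.** *Every $f\in F_p$ belongs to a basis. This holds at any regular point where the $\ell_f$ are pairwise independent.*

*Proof.* Suppose that $A$ is independent, has $k<n$ elements, and is exactly the active set of some vector. Such vectors form a bounded open subset $U$ of
$$Y_A=\{v:|\ell_h(v)|=1\text{ for }h\in A\}\cong\mathbb T^k\times\mathbb C^{n-k}.$$
The part of $\partial U$ lying over the projection of $U$ to $\mathbb T^k$ has codimension one. At each of its points some $g$ independent of $A$ is active.

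No further $|\ell_{g'}|$ is identically $1$ on the connected manifold $Y_{A\cup\{g\}}$, by pairwise independence. So the points of $\partial U$ at which two such functions are active have codimension at least two. Hence some independent set $A\cup\{g\}$ is exactly an active set. Start from $A=\{f\}$ and repeat. ∎

The norm at $p$ is $\max_{f\in F_p}|\ell_f|$. Until the end of Section 4 we ignore functions outside $F_p$.

### 3.2. Chambers

Let $A=\{x_1,\dots,x_n\}$ be a basis, exactly active at $v$. Identify $Y_A$ with $\mathbb T^n$ by $t_j=e^{i\theta_j}=\ell_{x_j}$.

Suppose that $\ell_g=at_i+bt_j$ has just two terms. Since $g\in F_p$ and $|\ell_g(v)|<1$,
$$|a|+|b|>1>\big||a|-|b|\big|.\tag{3.1}$$
So the condition $|\ell_g|\le1$ confines $\theta_i-\theta_j$ to a proper closed arc. Impose all such two-term conditions, and call the component $C$ containing $v$ a *chamber*. There are finitely many chambers. Each lifts to a convex polyhedron in $\mathbb R^n$ given by inequalities $\theta_i\le\theta_j+\text{const}$.

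**Lemma 3.2.** *A chamber consists of unit vectors, and in its interior only its basis is active.*

*Proof.* Suppose the vectors with $|\ell_g|<1$ for all $g\notin A$ are not dense in $C$. Then there is a piece of real hypersurface $\Sigma\subset\mathbb T^n$, consisting of unit vectors, on which some $g$ with $k\ge3$ terms is active. Say $\ell_g=a_1t_1+\dots+a_kt_k$.

Normalize as in (G2). The geodesic tangent to $t\in\Sigma$ shows that $g(\zeta t)=\zeta\ell_g(t)$. So the quadratic part $Q$ of $g$ vanishes on $\Sigma$. So does the Laurent polynomial $R=\ell_g\ell_g^*-1$, where $\ell_g^*=\sum\bar a_j/t_j$.

We claim that $R$ is irreducible. Put $L=\ell_g-a_1t_1$. Then
$$t_1R=a_1L^*t_1^2+(|a_1|^2-1+LL^*)t_1+\bar a_1L.$$
The coefficients are coprime because $|a_1|\ne1$. So if $R$ is reducible, the discriminant
$$\big(LL^*-(1+|a_1|)^2\big)\big(LL^*-(1-|a_1|)^2\big)$$
is a square. Fix $t_3,\dots,t_k\in\mathbb T$ with $c=\sum_{j\ge3}a_jt_j\ne0$. The two factors have no common zero $t_2$, so each has a double zero. This forces $\{|a_2|,|c|\}=\{1,|a_1|\}$, and so $|c|=1$. As $t_3,\dots,t_k$ vary, we get $k=3$ and $|a_3|=1$, contrary to (G2).

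The Zariski closure of $\Sigma$ is a hypersurface. Hence the irreducible polynomial $t_1\cdots t_kR$, of degree $k\geq3$, divides $Q$. So $Q=0$, again contrary to (G2). This proves the first statement.

If $g\notin A$ were active at an interior point, then $|\sum a_jt_j|$ would have a local maximum there. All its terms would have the same argument, so $\sum|a_j|=1$. This is impossible for $g\in F_p$. ∎

The faces of $C$ of codimension one and two are its *walls* and *ridges*. We write $x\to y$ for a wall given by $\theta_x\le\theta_y+\text{const}$. The walls thus form a directed graph on the basis.

**Lemma 3.3.** *Let $W$ be a wall $x\to y$, and let $A'=A\setminus\{x,y\}$. The functions outside $A'$ that are active throughout $W$ depend only on $x$ and $y$. They form a cyclically ordered set $P$ of at least three elements, in which $y$ follows $x$. Whenever $g$ follows $f$, there is a chamber with basis $A'\cup\{f,g\}$ having $W$ as its wall $f\to g$.*

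*Proof.* Say $x=x_1$ and $y=x_2$. On $W$ we have $\ell_g=ct_1+\sum_{j\ge3}a_jt_j$. If this has modulus one throughout and $g\notin A'$, then (G2) gives $a_j=0$ for $j\geq 3$. The two-term function defining $W$ is a third element of $P$.

Take $v$ in the relative interior of $W$ at which only $A'\cup P$ is active, and measure angles from $v$. For $f\in P$ write
$$\ell_f/\ell_f(v)=\lambda+\gamma_f\mu,$$
with fixed forms $\lambda,\mu$ satisfying $\lambda(v)=1$ and $\mu(v)=0$. Since $P\subset F_p$, the numbers $\gamma_f$ are the vertices of a convex polygon. Order them anticlockwise.

Near $v$, the largest $|\ell_f|$ belong to the vertices farthest from the distant point $-\lambda/\mu$. Two vertices are the farthest ones from arbitrarily distant points exactly when they are adjacent. If $g$ follows $f$, these points lie on the bisector to the left of the side, that is, $\theta_g>\theta_f$. This gives chambers with the stated bases whose walls agree with $W$ near $v$.

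These walls lie in one subtorus. The relative interior of each is a component of the relative interior of the set of unit vectors in that subtorus. So they coincide. ∎

We call $P$ the *polygon* of $W$. It is determined by $x$, $y$ and the value of $\ell_y/\ell_x$ on $W$. Passing between the chambers in the lemma is *crossing* $W$.

Crossing preserves splittings. Suppose $A=A_1\sqcup A_2$, no wall joins the two parts, and $x,y\in A_1$. Then $W$ is invariant under a common rotation of the angles in $A_2$. By convexity so is each chamber round $W$. Hence in those chambers too no wall joins $A_2$ to the rest.

The proof of the next lemma is modelled on the Bergman–Weil formula.

**Lemma 3.4.** *Let $\mathcal C$ be the set of chambers reachable from a given one by crossing walls. Every $g\in F_p$ lies in the basis of a member of $\mathcal C$.*

*Proof.* Let $F_0$ be the union of these bases and $B_0=\{u:\max_{f\in F_0}|\ell_f(u)|<1\}$. For $C\in\mathcal C$ put $\beta_C=\bigwedge_jd\log\ell_{x_j}$, and orient $C$ by $\bigwedge_jd\theta_j$, in the same order. For a polynomial $h$ on $T_pV$ and $u\in B_0$ let
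$$I_h(u)=\sum_{C\in\mathcal C}\int_{C-u}h\,\beta_C .$$
By Stokes' theorem, the derivative of $I_h$ in a direction $u'$ is the sum of the integrals of $-h\,\iota_{u'}\beta_C$ over $\partial C-u$.

Consider a wall with polygon $f_1,\dots,f_m$. The chambers round it, with bases ordered as $(f_i,f_{i+1},A')$, induce the same orientation on it. The ratios of the $\ell_{f_i}$ are functions of one variable, so
$$\sum_id\log\ell_{f_i}\wedge d\log\ell_{f_{i+1}}=d\log\ell_{f_1}\wedge\sum_id\log(\ell_{f_{i+1}}/\ell_{f_i})=0.$$
Thus the boundary terms cancel and $I_h$ is constant. Chambers are invariant under multiplication by $\mathbb T$, so $I_h(0)=c\,h(0)$, with $c\ne0$ independent of $h$.

Fix $u\in B_0$ and take $h(v)=\ell_g(v+u)^k$. Since $|\ell_g|\le1$ on every chamber, $c\,\ell_g(u)^k=I_h(u)$ is bounded in $k$. Hence $|\ell_g|\le\max_{f\in F_0}|\ell_f|$, which forces $g\in F_0$. ∎

### 3.3. The plane of a wall

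We need the following theorem of Falla Luza, Loray and Sad ([5, Theorem 5.1], [6]).

*If a germ of smooth surface along a smooth rational curve of self-intersection $1$ has three distinct fibrations transverse to the curve, then it is isomorphic to the germ of $\mathbb P^2$ along a line.*

A *real line* in $\mathbb P^2$ will mean a complex line with a real equation.

**Lemma 3.5.** *Let $W$ be a wall $x\to y$ with polygon $P$. Then $x$ and $y$ can be replaced by equivalent $\mathbb H$-valued functions so that, with $\mathbb H^2\subset\mathbb P^2$, the following hold.*

1. *Each $f\in P$, taken $\mathbb H$-valued, is a quotient of real affine functions of $(x,y)$. It is thus a projection from a real point $c_f$. No three of the $c_f$ are collinear.*
2. *If $P$ is active on a geodesic $\varphi$ and $\varphi'(0)$ is close to $W$ in the tangent bundle, then $(x,y)\circ\varphi$ lies in the real line through $(x,y)(\varphi(0))$. This line avoids the $c_f$.*

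*Proof.* Take a third function $z=z(x,y)$ in $P$. Normalize the three as $\mathbb D$-valued functions vanishing at $p$, with $\ell_x=\ell_y=\ell_z$ on $W$. By (3.1), $\partial_yz(0)$ is not real. Hence at each point near $0\in\mathbb D^2$ there is exactly one direction near $(1,1)$ in which $|\ell_x|=|\ell_y|=|\ell_z|$, and it varies real-analytically.

By (G1) this direction is the projection of the tangent to a geodesic on which all of $P$ is active. In particular it does not depend on the choice of $z$. At the point $(0,s)$ we obtain automorphisms $m_s$ and $n_s$, real-analytic in $s$, with
$$m_0=n_0=\mathrm{id},\qquad m_s(0)=s,\qquad z(\zeta,m_s(\zeta))=n_s(\zeta).$$

Differentiate at $s=0$ and put $\alpha(\zeta)=\partial_yz(\zeta,\zeta)$. We get a two-dimensional space of infinitesimal automorphisms $X$ of $\mathbb D$ such that $\alpha X$ is also an infinitesimal automorphism. These are quadratic vector fields. So $\alpha$ is rational, of degree at most one, and real on $\mathbb T$. As $\alpha(0)\notin\mathbb R$, it has degree one, with a pole $e\in\mathbb T$. The complex span of the fields $X$ consists of all holomorphic vector fields on $\mathbb P^1$ that vanish at $e$.

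Complexify the two real parameters in $s$. The map
$$(s,\zeta)\mapsto(\zeta,m_s(\zeta),n_s(\zeta))\in(\mathbb P^1)^3$$
has rank at most two, by analytic continuation. It has rank two along $s=0$, since the pairs $(X,\alpha X)$ have no common zero. Its image is therefore a germ of smooth surface along the diagonal. Each nonzero section $(X,\alpha X)$ of the normal bundle has exactly one zero, so the diagonal has self-intersection $1$. The three coordinates are distinct transverse fibrations.

By the quoted theorem, the surface is a neighbourhood of a line in $\mathbb P^2$. The coordinates extend to rational functions by Levi's theorem. They have degree one and no indeterminacy on the line, so they are projections from distinct points $c_x,c_y,c_z$.

The curves of our family are lines. Each meets the line $c_xc_y$, on which $x$ and $y$ are constant. So the $m_s$ have a common fixed point, necessarily $e$. Send $e$ to $\infty$ by a conformal map of $\mathbb D$ onto $\mathbb H$. Then $x,y$ are affine coordinates on $\mathbb P^2$, and the graphs of the $m_s$ form an open set of real lines avoiding the centres. On their real points $z$ is real, so it has real coefficients. Uniqueness of the direction gives (2).

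Finally, suppose three centres are collinear, and move them to infinity by a real projective map. The three functions become functions of real linear forms, and the direction of $W$ in the plane is real. The corresponding vertices $\gamma_f$ would then be collinear, which is false. ∎

For a side $f\to g$ of $P$, let $\xi$ and $\eta$ be the values of $f$ and $g$ on the line $c_fc_g$. We call them the *contact values* of that side, or of the wall $f\to g$. For the geodesics in (2),
$$(f\circ\varphi)^{-1}(\xi)=(g\circ\varphi)^{-1}(\eta)\in\mathbb T.\tag{3.2}$$
No other pair of values has this property, since the lines in (2) fill an open set. If $P$ is a triangle, each vertex has two distinct contact values. These are the *marks* that $W$ gives it.

We shall combine (3.2) with a simple observation.

**(H)** If $f$ is active on $\varphi$, the angle between the preimages under $f\circ\varphi$ of two distinct boundary values is a nonconstant harmonic function of $f(\varphi(0))$ alone.

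Indeed, this angle is $2\pi$ times a harmonic measure.

## 4. A characterization of $T_n$

### 4.1. Ridges

Suppose two walls meet in a ridge. If they have no function in common, then crossing one of them leaves the arrow and polygon of the other unchanged. The remaining case is the source of rigidity in higher dimensions.

**Lemma 4.1.** *Let a wall $W$ joining $x$ and $y$ meet a wall $W'$ joining $y$ and $w\neq x$ in a ridge $R$.*

1. *Both polygons are triangles, and they give $y$ the same marks. Thus the contact value of $y$ for $W'$ is its contact value for one side $f\to g$ of the triangle of $W$. We call this side the* anchor *of $W'$.*
2. *In each of the three chambers round $W$, the other wall through $R$ joins $w$ to $f$ or $g$, with the contact value of the anchor at that end. Its direction, to or from $w$, and the contact value and marks of $w$ are the same in all three. In the chamber whose basis contains both $f$ and $g$, it is $w\to f$ or $g\to w$.*
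3. *If $W$ and $W'$ both leave $y$, or both enter $y$, then their contact values at $y$ differ.*

*Proof.* Take $v$ in the relative interior of $R$ and measure angles from $v$. For $q$ near $p$, let $\varphi_q$ be a geodesic tangent to a vector at $q$ supplied by (G1). Let $P$ be the polygon of $W$. Let $\eta$ and $\omega$ be the contact values of $y$ and $w$ for $W'$, and let $\Lambda$ be the line $\{y=\eta\}$ in the plane of $W$.

*Step 1.* Each chamber round $W$ has a second wall through $R$. On $W$ this wall imposes the same inequality as $W'$. So it joins $w$, in the same direction, to one end $h$ of the relevant side of $P$.

Let $\eta'$ and $\omega'$ be its contact values. By (3.2), along $\varphi_q$ we have
$$y^{-1}(\eta)=w^{-1}(\omega),\qquad h^{-1}(\eta')=w^{-1}(\omega').$$
The angle between the points on the left depends only on $(x,y)(q)$, while $w(q)$ can be varied independently. So (H) gives $\omega=\omega'$. An open set of real lines now meets $\Lambda$ and $\{h=\eta'\}$ in the same point. Hence $\{h=\eta'\}=\Lambda$, and $c_h\in\Lambda$.

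Call a vertex of $P$ *anchored* if its centre lies on $\Lambda$, and *free* otherwise. Every side has an anchored end, and at most two vertices are anchored. So $P$ is a triangle with two anchored vertices, or a quadrilateral with two opposite ones.

*Step 2.* Call a chamber a *chain* $(x',y',w')$ if its two walls through $R$ join $y'$ to $x'$ and to $w'$, with different contact values at $y'$. This condition is symmetric in $x'$ and $w'$. By Step 1, the chamber of a side of $P$ is a chain exactly when that side has a free end.

Let $x'$ be a free vertex of $P$, with neighbours $y_0$ and $y_1$. Then $(x',y_0,w)$ and $(x',y_1,w)$ are chains. Apply Step 1 to their other walls, and continue. We obtain chains $C_i=(x',y_i,w)$, $i\in\mathbb Z$, such that

- $y_{2i}$ and $y_{2i+1}$ are the neighbours of $x'$ in the polygon of a common wall of $C_{2i}$ and $C_{2i+1}$;
- $y_{2i-1}$ and $y_{2i}$ are the neighbours of $w$ in the polygon of a common wall of $C_{2i-1}$ and $C_{2i}$.

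Successive steps reverse the arrow at $x'$ and the arrow at $w$ alternately. So for some $i$ both arrows leave $y_i$, and then both leave $y_{i+4}$.

Consider the complex affine line through $v$ on which all basis forms of $C_i$ except $\ell_{y_i}$ are constant. It meets the closed unit ball in a convex set. Decreasing $\theta_{y_i}$ traces an arc of the boundary of this set, clockwise from $v$, which enters the interior of $C_i$. The same is true for $i+4$, with the same line. The two arcs overlap, so $C_i=C_{i+4}$ by Lemma 3.2. Hence the whole sequence has period four.

*Step 3.* Suppose that $P$ has two free vertices $x'$ and $x''$. Their sequences share $y_0$ and $y_1$. They therefore share $y_2$ and $y_{-1}=y_3$, which are determined by the polygons of $(y_1,w)$ and $(y_0,w)$ at $v$. So the plane spanned by $\ell_{x'}$ and $\ell_{x''}$ contains $\ell_{y_0},\dots,\ell_{y_3}$, and hence $\ell_w$. This is impossible. Thus $P$ is a triangle, and by symmetry so are all the polygons that have appeared.

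In a chain $(x',y_i,w)$, Step 1 shows that each of the two triangles gives $y_i$ as marks its contact values for the two walls. Since $y$ is $y_0$ or $y_1$, this proves (1).

The triangle $\{w,y_1,y_2\}$ gives $w$ as marks its contact values in $C_1$ and $C_2$. The triangle $\{w,y_0,y_3\}$ gives it those in $C_0$ and $C_3$. By Step 1 the values in $C_0$ and $C_1$ agree, as do those in $C_2$ and $C_3$. So the marks of $w$ agree.

For the last claim of (2), suppose the arrows point to $w$. The chain $(x',g,w)$ has a wall $g\to w$. The third function of that wall forces $\theta_g\le\theta_w$ near $v$ in the chamber containing $f$, $g$ and $w$. The inequalities $\theta_f\le\theta_g$ and $\theta_f\le\theta_w$ do not imply this, so the second wall of that chamber is $g\to w$. The opposite direction is symmetric.

If the two contact values at $y$ agree, the anchor is the side joining $x$ and $y$. By (2) the arrows then form a directed path. This gives (3). ∎

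**Lemma 4.2.** *Two walls of a chamber that both leave $y$, or both enter $y$, meet in a ridge. The walls through any point form a forest. In particular, two walls that meet do so in a ridge.*

*Proof.* Take $\theta$ and $\theta'$ in the relative interiors of two walls leaving $y$ in the lifted chamber, with $\theta_y=\theta'_y$. Their coordinatewise minimum lies in the chamber, on these two walls and on no other. For entering walls use the maximum.

Suppose the walls through $v$ contain a cycle. It is not a directed cycle, since the chamber has interior. So two of its arrows leave some $y$, and their contact values at $y$ differ by Lemma 4.1(3).

On the geodesics supplied by (G1), each wall of the cycle determines a point of $\mathbb T$ by (3.2). The angles between successive points add up to a multiple of $2\pi$. By (H), each angle is a function of a different coordinate of the base point, and the one belonging to $y$ is nonconstant. This is impossible.

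The walls through a point thus have independent normals, which gives the last statement. ∎

### 4.2. Connected chambers

Assume now that $n\ge3$ and that some chamber has a connected graph. We consider only chambers reachable from it. Their graphs are connected, since crossing preserves splittings.

Modulo a common rotation of all angles, each lifted chamber is a compact polytope, and the walls through a vertex form a spanning tree. So all polygons are triangles, by Lemma 4.1.

**Lemma 4.3.** *In each chamber, all walls at a basis function give it the same marks. Crossing a wall does not change the marks of the functions that remain in the basis.*

*Proof.* By Lemmas 4.1 and 4.2, the walls leaving $y$ give it one pair of marks, and so do the walls entering $y$. Walls of both kinds exist, by compactness. Call $y$ *bad* if the two pairs differ. Then no wall leaving $y$ meets a wall entering $y$. So every maximal segment of the chamber in the direction of $\theta_y$ has positive length.

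Suppose bad functions exist. Choose the chamber, the bad function $y$ and the segment $I$ so that this length is least. The length is concave on the projection of the chamber along $\theta_y$, so we may take $I$ over a vertex of the projection.

The walls containing $I$ then form a spanning tree $\tau$ of the functions other than $y$. The upper end of $I$ lies on exactly one more wall, $y\to x$, and the lower end on exactly one more, $w\to y$. Nearby segments have length $\theta_x-\theta_w+\text{const}$. It follows that

$(*)$ *no arrow on the path in $\tau$ from $x$ to $w$ points towards $w$.*

Otherwise we could raise slightly all the angles on the $w$ side of that arrow, and so shorten the segment. Thus the path is directed from $w$ to $x$. Let $k\ge0$ be its length.

After crossing a wall of $\tau$, the segment $I$ is still maximal and $y$ is still bad, by Lemma 4.1(2). So $(*)$ holds in all chambers obtained by such crossings. Choose one of them with $k$ least.

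Suppose $k\ge1$. Let the last arrow be $f\to x$, with triangle $f\to x\to z\to f$. By Lemma 4.1(3) the anchor of $y\to x$ is $x\to z$. Cross to the chamber of the side $x\to z$; the wall $y\to x$ persists.

- If $k=1$, then $f\to y$ has anchor $z\to f$ and becomes $z\to y$. This violates $(*)$.
- If $k\ge2$, the preceding arrow $h\to f$ becomes $h\to x$ or $h\to z$. The first lowers $k$, and the second violates $(*)$.

Suppose $k=0$, so that $x=w$. As $n\ge3$, the tree $\tau$ has an arrow at $x$. Since the argument is symmetric under reversal of all arrows, we may take it to be $x\to g$, with triangle $x\to g\to z\to x$. The anchor of $x\to y$ is $z\to x$.

- If the anchor of $y\to x$ is $x\to g$, cross to the side $g\to z$. We get walls $y\to g$ and $z\to y$.
- If it is $z\to x$, cross to that side. We get walls $y\to z$ and $x\to y$.

Both outcomes violate $(*)$. So no function is bad.

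For the second statement, take a vertex of the wall that is crossed. Every basis function has a wall through this vertex, and the marks given by that wall persist by Lemma 4.1 and the remark preceding it. ∎

**Theorem 4.4.** *If $n\ge3$ and some chamber at a generic point has a connected graph, then $V$ is biholomorphic to $T_n$.*

*Proof.* Consider directed paths $x_1\to\dots\to x_k$ of walls through a vertex of a chamber, in which each $x_i$ has a single contact value $\xi_i$. A single wall is such a path. Choose one with $k$ greatest.

We claim that $k=n$. If not, a wall through the vertex joins some $x_i$ to a function $g$ off the path. Say it is $x_i\to g$; the other direction is symmetric. If its contact value at $x_i$ is $\xi_i$, then $i=k$ by Lemma 4.1(3), and the path extends. Otherwise let $x_i\to g\to z\to x_i$ be its triangle. The arrows of the path at $x_i$ have anchor $z\to x_i$. Crossing to that side inserts $z$ into the path just before $x_i$. In both cases maximality is contradicted.

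Now let $f\to g$ be any wall. Take $f$ and $g$ to be $\mathbb H$-valued, with contact values $\infty$ and with their other marks $0$. By Lemma 3.5 the third function of the wall is the projection from $(0,0)$. So $g/f$ is never real on $V$, and $\arg g-\arg f$ has constant sign. In fact
$$\arg f<\arg g\quad\text{on }V.\tag{4.1}$$
To see this, let $J_f,J_g\subset\mathbb T$ be the arcs on which $f\circ\varphi$ and $g\circ\varphi$ are negative, for a geodesic $\varphi$ tangent to the chamber. On the wall the two arcs begin at the same point, by (3.2). Raising $\theta_g$ slightly turns $J_g$ clockwise. So just inside the chamber $J_g\not\subset J_f$, which excludes $\arg g<\arg f$.

Apply this to the path. We get $0<\arg x_1<\dots<\arg x_n<\pi$ on $V$. With $x_0=1$, the formulae
$$z_j=\frac{\log x_j-\log x_{j-1}}{\pi i}\quad(1\le j\le n),\qquad z_0=1-\sum_{j\ge1}z_j$$
define a holomorphic map $Z:V\to T_n$ with $x_j=e_{\{1,\dots,j\}}\circ Z$.

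We show that every basis function of every reachable chamber is equivalent to some $e_S\circ Z$, with marks $0$ and $\infty$. Suppose this holds for one chamber, and let $f\to g$ be one of its walls. Passing to complements if necessary, write $f=e_S\circ Z$ and $g=e_{S'}\circ Z$ with contact values $\infty$.

By (4.1), $J_f\subset J_g$. If $j\in S\setminus S'$, the boundary values of the bounded positive harmonic function $\operatorname{Re}z_j\circ\varphi$ are at most
$$\min(1_{J_f},1-1_{J_g})=0,$$
which is absurd. Hence $S\subset S'$. The third function of the wall is then $g/f=e_{S'\setminus S}\circ Z$, with marks $0$ and $\infty$. By Lemma 4.3 the property passes to the chambers round the wall.

By Lemma 3.4, every member of $F_p$ is equivalent to some $e_S\circ Z$. So $dZ_p$ does not decrease lengths. It does not increase them, by Lemma 1.2. Hence $Z$ is biholomorphic, by Lemma 1.3. ∎

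## 5. A characterization of $\Omega_K$

In dimension two there are no ridges, and we use the boundary of $V$ instead.

**Theorem 5.1.** *If $n=2$, the normalization $M$ of $V$ is biholomorphic to $\Omega_K$ for a segment or polygon $K$.*

*Proof.* Take all members of $F$ to be $\mathbb H$-valued.

*Step 1: algebraicity.* By Lemmas 3.4 and 3.5, at a generic point $p$ every basis generates the field $\mathbb R(F_p)$. The regular points at which the $\ell_f$ are pairwise independent form a connected set. By Lemma 3.1 each of them has a basis, and this remains a basis at nearby points. So $\mathbb R(F_p)$ does not depend on the generic point $p$. Therefore every basis at a generic point generates $\mathbb R(F)$.

Let $X$ be the normalization of the Zariski closure of $V$ in $(\mathbb P^1)^F$. It is a projective surface, and $M$ is a component of $\{\operatorname{Im}f>0\text{ for all }f\in F\}\subset X$.

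*Step 2: exposed functions.* Let $E$ be the set of $g\in F$ that are real on a subset of the semialgebraic set $\partial M$ of real dimension three. Two distinct members of $F$ are simultaneously real only on a set of dimension at most two. So for $g\in E$ there is a three-dimensional set of *good* points $b\in\partial M$, at which

- the Zariski closure is smooth and $g(b)\in\mathbb R$;
- $f(b)\in\mathbb H$ and $df\wedge dg\ne0$ for all $f\ne g$.

Let $M^+$ be the component of $\{\operatorname{Im}g>0\text{ for all }g\in E\}$ that contains $M$. The set $\partial M\cap M^+$ has dimension at most two, so it does not separate the normal surface $M^+$. Thus $M$ is dense in $M^+$, and the open mapping theorem gives $M=M^+$. Consequently $M\to\mathbb H^E$ is proper, and $|E|\ge2$.

For generic $p$ the map $M\to\mathbb H^{F_p}$ is also proper, by Lemma 1.3. Approaching good points, we see that $E\subset F_p$.

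*Step 3: any two members $g,g'$ of $E$ generate $\mathbb R(F)$.* Let $b$ be a good point for $g$, and let generic points $p_k$ tend to $b$. After passing to a subsequence, there is a fixed $y$ such that $\{g,y\}$ is a basis at every $p_k$.

Take geodesics $\varphi_k:\mathbb H\to V$ through $p_k$ with $y\circ\varphi_k=\mathrm{id}$. A subsequence converges to a disc through $b$ on which $g$ is constant and the other coordinates take values in $\mathbb H$. So on the level curve of $g$ near $b$ we have $g'=\psi(y)$, where $\psi$ is a holomorphic self-map of $\mathbb H$.

Since $g'\in F_{p_k}$, the same argument gives $y=\chi(g')$ there, with $\chi$ a self-map of $\mathbb H$. So $\psi$ is a Möbius map. This holds, with one choice of $y$, for infinitely many values $g(b)$. Hence $g'$, as a rational function of $g$ and $y$, has degree one in $y$. The claim follows.

*Step 4: the configuration.* Fix distinct $x,y\in E$, and regard $(x,y)$ as a point of the Segre quadric $Q=\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$. By Step 3 every other $z\in E$ has bidegree $(1,1)$. It is therefore given by the pencil of planes through a real line $L_z\not\subset Q$.

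Any two of these lines meet at a point of $Q$, since otherwise $(z,z')$ would have degree two on $Q$. We claim that all the lines pass through one real point of $Q$. There are two other cases to exclude.

First, there might be a single line $L_z$, meeting $Q$ in two nonreal conjugate points. In suitable disc coordinates, $z$ is then $xy$ or $x/y$ up to a Möbius map preserving $\mathbb T$. So one of the three $\mathbb D$-valued functions is, up to equivalence, the product of the other two. That function has no good point, a contradiction.

Second, three of the lines might form a triangle, with real vertices on $Q$. Real Möbius changes of $x$ and $y$ put the vertices at $(0,0)$, $(1,1)$ and $(\infty,\infty)$. Up to real Möbius maps, $E$ then contains
$$x,\quad y,\quad \frac xy,\quad \frac{1-x}{1-y},\quad\frac{x(1-y)}{y(1-x)}.$$
These are the cross-ratios of the four-point subsets of $\{0,1,\infty,x,y\}$. So at each point of $M$ no four of these five points are concyclic.

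At a given point of $M$, the convex hull of the five points of the sphere is a simplicial polytope with nine edges. It therefore has a vertex of degree three. Send that vertex to $\infty$. The other four points then form a triangle and a point inside it. Normalize the triangle to be $0,1,\xi$ with $\xi\in\mathbb H$, and call the inner point $\eta$.

With this labelling fixed, $\xi$ and $\eta$ are real Möbius images of distinct members of $E$. Since $M$ is connected and no three of the four points become collinear, $\eta$ stays inside the triangle throughout $M$. Thus $0<\operatorname{Im}\eta<\operatorname{Im}\xi$ on $M$. This is impossible near a good point at which $\xi$ is real and finite. The claim is proved.

Put the common real point at $(\infty,\infty)$. Each $g\in E$ is now a projection of $(x,y)\in\mathbb P^2$ from a real point $[c_g]$. Choose the signs of the vectors $c_g$ so that $(x,y)$ maps $M$ into $\Omega(\Gamma)$, where $\Gamma$ is the cone they generate. By Section 2.2, $\Omega(\Gamma)\cong\Omega_K$ for a segment or polygon $K$. The map is proper by Step 2 and has degree one by Step 3. So it is biholomorphic. ∎

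## 6. Products

**Theorem 6.1.** *The normalization $\tilde V$ of a totally geodesic variety $V$ of positive dimension is biholomorphic to a model domain.*

*Proof.* We use induction on $n$. The cases $n=1$ and $n=2$ have been settled. By Theorem 4.4 we may assume that, at a generic point $p$, the basis of some chamber splits as $A_1\sqcup A_2$, with both parts nonempty and no wall between them.

Crossing preserves the splitting. So by Lemmas 3.4 and 3.5, $F_p=F_1\sqcup F_2$, where $F_i$ consists of rational functions of $A_i$. The image of $V$ in $\mathbb D^{F_i}$ therefore lies in an irreducible analytic subvariety $Y_i$ of dimension $|A_i|$.

By Lemma 1.3, the map $V\to Y_1\times Y_2$ is proper, finite and of degree one onto its image. By dimension it is surjective. Hence $\tilde V\cong\tilde Y_1\times\tilde Y_2$.

Write $p=(p_1,p_2)$, and let $V_1\subset V$ be the image of $\tilde Y_1\times\{p_2\}$. This is a subvariety with normalization $\tilde Y_1$. Take two points of $V_1$ that are regular in $V$, and a geodesic in $V$ through them. Lift it to $\tilde V$, project it to $\tilde Y_1\times\{p_2\}$, and map it back to $V$. The resulting disc lies in $V_1$ and passes through the same two points at the same parameters, so it is a geodesic.

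Such pairs of points are dense, so $V_1$ is totally geodesic by Montel's theorem. By induction $\tilde Y_1$ is a model domain, and likewise $\tilde Y_2$. ∎

Together with Lemma 1.1 and Theorems 2.1 and 2.2, this proves the first assertion of Theorem A.

## 7. Uniqueness of minimal universal sets

It is asked in [1, Section 4] whether the minimal universal set of a Lempert domain is unique up to equivalence. When a finite one exists, it is.

**Theorem 7.1.** *Let $F$ be a finite minimal universal set for a Lempert manifold. Then every universal set contains a function equivalent to each $f\in F$.*

*Proof.* By minimality, $f$ is the only extremal in $F$ for some unit vector $v$ at some point $p$. Let $h$ be any extremal for $v$. Normalize so that $f(p)=h(p)=0$ and $df(v)=dh(v)=1$. Then $|dh_p|\le|df_p|$ near $v$, so $dh_p=df_p$ by the maximum principle.

Hence $h=f$ on each geodesic leaving $p$ in a direction near $v$. By tautness, these include the geodesics joining $p$ to the nearby points of a narrow cone about $v$. So $h=f$ on an open set, and therefore everywhere. ∎

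*Proof of Theorem B.* Graphs of the stated form are totally geodesic by Lemma 1.1. Conversely, let $V$ be totally geodesic. By Theorem 6.1, $\tilde V$ is a model domain. Geodesics through regular points lift to $\tilde V$. So the $N$ coordinates solve the Carathéodory problem for a dense set of tangent vectors of $\tilde V$, and by continuity for all of them.

By Theorem 7.1 the coordinates include, up to equivalence, the minimal universal set of $\tilde V$. This set embeds $\tilde V$, and $V$ is the graph of the remaining coordinates. ∎

The next statement completes Theorem A.

**Corollary 7.2.** *The factors of a model domain are unique up to order and isomorphism, and none of them is a nontrivial product. For polygons $K$ and $K'$, we have $\Omega_K\cong\Omega_{K'}$ if and only if $\Gamma_K$ and $\Gamma_{K'}$ are equivalent under $SL_3(\mathbb R)$.*

*Proof.* The minimal universal set of a single factor cannot be split into two nonempty parts whose differentials span complementary subspaces. For $T_n$ this follows from the relations $z_S=\sum_{j\in S}z_j$. For $\Omega_K$ it holds because there are at least three pairwise independent differentials.

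So the factors correspond to the finest such splitting of the minimal universal set. By Theorem 7.1 biholomorphic maps preserve this splitting, and each part embeds its own factor. This gives uniqueness. In any product decomposition the factors are retracts, hence Lempert manifolds with finite universal sets. So a nontrivial decomposition would give a splitting.

Equivalent cones give isomorphic domains, and all triangles are equivalent. For the converse, let $K$ have at least four vertices. After an affine change we may assume that they are not concyclic. After a projective change of $K'$ we may assume that the isomorphism fixes $0$.

Its derivative matches the forms $a-\bar\omega b$ belonging to the vertices of the two polygons, up to unimodular factors. For $K$, the only direction in which all these forms have equal moduli is $b=0$. So the derivative preserves this direction, and has the form $(a,b)\mapsto(\lambda a+\mu b,\nu b)$. Corresponding vertices then satisfy $\lambda\bar\omega=\nu\bar\omega'-\mu$. Thus the polygons are directly similar. ∎

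In particular, for $N\ge4$ the Lempert surfaces with a minimal universal set of $N$ functions depend on $2N-8$ real parameters.

**Example 7.3.** Let
$$V=\{(a,b,c,ab,ac,bc,abc):a,b,c\in\mathbb C\}\cap\mathbb H^7.$$
The conditions say exactly that $a,b,c\in\mathbb H$ and $\arg a+\arg b+\arg c<\pi$. So $V$ is the image of $T_3$ under the seven functions $e_S$. After a Cayley transform it is an algebraic subvariety of $\mathbb D^7$. It is totally geodesic by Theorem 2.1, and it is not a product by Corollary 7.2. It is therefore not a graph over a product of discs and surfaces, contrary to the classification stated in [9]. This example does not depend on Sections 3–6.

## 8. Concluding remarks

Finiteness is needed in Theorem 7.1. In the ball $\mathbb B_2$, choose for each geodesic disc an automorphism carrying it to $\mathbb D\times\{0\}$, taking the identity for that disc itself, and compose with $z_1$. Each of the resulting functions is extremal for just one disc, so they form a minimal universal set. The function $z_1+\frac12z_2^2$ maps $\mathbb B_2$ to $\mathbb D$, and on the sphere it has modulus one only on $\mathbb T\times\{0\}$. Substituting it for $z_1$ gives an inequivalent minimal universal set. Other universal sets for the ball are discussed in [10].

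In Theorem B, total geodesy cannot be weakened to equality of the Carathéodory distances of $V$ and $\mathbb D^N$. By [4] there is a discrete set $A\subset\mathbb D$ such that $\sup_A|h|=\|h\|_\infty$ for all $h\in H^\infty(\mathbb D)$, and evaluation at each $z\in\mathbb D$ is represented by some $\mu_z\in\ell^1(A)$. Let $V=(A\times\mathbb D)\cup(\mathbb D\times A)$. A bounded holomorphic function $f$ on $V$ has the extension
$$\sum_{a\in A}\mu_z(a)f(a,w)=\sum_{b\in A}\mu_w(b)f(z,b).$$
This is separately holomorphic, hence holomorphic, and has the same norm as $f$. So the two distances agree. Yet $V$ is reducible, and hence not totally geodesic.

For algebraic subvarieties, [9] asserts that equality of the two distances does imply total geodesy. We have not addressed that implication, and Example 7.3 does not contradict it. Nor do we determine whether all bounded holomorphic functions on an embedded model domain extend to the polydisc without increase of norm.

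## References

1. J. Agler, Z. Lykova and N. J. Young, Characterizations of some domains via Carathéodory extremals, *J. Geom. Anal.* 29 (2019), 3039–3054.
2. J. Agler and J. E. McCarthy, Norm preserving extensions of holomorphic functions from subvarieties of the bidisk, *Ann. of Math.* 157 (2003).
3. J. Agler and N. J. Young, The hyperbolic geometry of the symmetrized bidisc, *J. Geom. Anal.* 14 (2004).
4. L. Brown, A. Shields and K. Zeller, On absolutely convergent exponential sums, *Trans. Amer. Math. Soc.* 96 (1960).
5. M. Falla Luza and F. Loray, Projective structures, neighborhoods of rational curves and Painlevé equations, arXiv:1707.07868; see also arXiv:1602.00980.
6. M. Falla Luza and P. Sad, Positive neighborhoods of rational curves, arXiv:1602.07445.
7. M. Jarnicki and P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd ed., de Gruyter, 2013.
8. Ł. Kosiński and J. E. McCarthy, Carathéodory sets in the tridisk, *Rev. Mat. Iberoam.* 42 (2026), 393–404.
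9. Ł. Kosiński and J. E. McCarthy, Totally geodesic sets and Carathéodory geometry in the polydisk, arXiv:2611.28931, November 2026.
10. Ł. Kosiński and W. Zwonek, Extension property and universal sets, *Canad. J. Math.* 73 (2021); arXiv:1906.06607.
11. J.-P. Vigué, Caractérisation des automorphismes analytiques d'un domaine convexe borné, *C. R. Acad. Sci. Paris* 299 (1984).
12. S. Zając, Complex geodesics in convex tube domains, arXiv:1303.0014.
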